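\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,titlesec}
\titleformat{\section}[block]{\bfseries\filcenter}{\S\,\thesection\enspace}{.5em}{}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{ex}[df]{Example}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\pfend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\stars}{\medskip\centerline{*\qquad*\qquad*\qquad*\qquad*}\smallskip}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{\bf The structure of Drinfel'd doubles\\
for Lie bialgebras and Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
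\maketitle

\begin{abstract}
Manin triples have been classified when the double is complex
reductive. We prove a structure theorem for all of them. After
adjoining a trivial factor, every finite--dimensional Lie bialgebra in
characteristic zero is obtained by two abelian twists from a product of
two Lie bialgebras. The first has a reductive double. The second is
given explicitly by a factorization of a Lie algebra, an orthogonal
module and certain cochains, and we classify those of this kind in terms
of these data. Over $\C$ the trivial factor has dimension at most one,
and the reductive factor is given by generalized Belavin--Drinfel'd data.

We deduce restrictions on Lie bialgebra structures on perfect Lie
algebras, and on Manin triples which integrate to matched pairs of Lie
groups.

We also show that a simple ideal in the isotropy of the double of a Lie
bialgebroid persists at all nearby points, unless it is of type $A$ or
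$C$. Both exceptions occur.
\end{abstract}

\section*{INTRODUCTION}

Lie bialgebras have two well--known sources. One is the theory of root
systems. Belavin and Drinfel'd \cite{BD} classified the factorizable
structures on complex simple Lie algebras, and Delorme \cite{Del},
building on work of Karolinsky \cite{Kar}, classified all Manin triples
whose double is complex reductive.

The other source is the factorization of Lie algebras. Mackenzie
\cite[\S5]{Mac} identified matched pairs of Lie algebroids with vacant
double Lie algebroids, and attached a Lie bialgebroid to each. Over a
point, a Lie algebra $\f l$ with complementary subalgebras $\f l_+$ and
$\f l_-$ yields in this way a Lie bialgebra $\f l_+\ltimes\f l_-^*$. Here
a double in the sense of Ehresmann produces a double in the sense of
Drinfel'd, and no root system is involved.

We show in this paper that, once the second construction is suitably
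widened, these two sources account for every Lie bialgebra.

In \S\ref{sect:tf} we allow $\f l_+$ and $\f l_-$ to intersect, and we add
an orthogonal $\f l$--module and cochains satisfying explicit equations.
We call the resulting data a \emph{twisted factorization}. Theorem
\ref{thm:tf} classifies by such data the Lie bialgebras whose doubles
have no simple ideals.

The general case is treated in \S\ref{sect:gen}. The simple ideals of a
double always split off, but the two halves of a Manin triple need not
respect the splitting. The main point is that the failure is abelian
(Theorem \ref{thm:lag}), and can therefore be removed by linear algebra.
This gives our main result, Theorem \ref{thm:main}: \emph{after adjoining
a trivial factor, every Lie bialgebra is obtained by two abelian twists
from the product of one with a reductive double and one defined by a
twisted factorization}. The theorem holds over any field of
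characteristic zero. Over $\C$ the reductive factor is on Delorme's list.
It thus plays for Lie bialgebras the part which the Levi decomposition
and the Cartan--Killing classification play for Lie algebras.

Two consequences are drawn in \S\ref{sect:app}. Every Lie bialgebra
structure on a perfect Lie algebra without simple ideals comes from a
twisted factorization. So does every complex Lie bialgebra whose Manin
triple integrates to a matched pair of Lie groups. For real Manin
triples, integrability leaves very few possibilities for the simple
ideals.

In \S\ref{sect:oid} we turn to Lie bialgebroids. The double of a Lie
bialgebroid has a quadratic Lie algebra as its isotropy at each point,
and we ask whether the simple ideals of this algebra can disappear when
the point moves. Theorem \ref{thm:oid} shows that they can do so only in
types $A$ and $C$, and only when the action normal to the leaf involves a
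standard representation.

\stars

Some comments on earlier work are needed. Quadratic Lie algebras were
described inductively by Medina and Revoy \cite{MR}, and double
extensions of Manin triples are used in \cite{BBM}. Kath and Olbrich
\cite{KO} classified quadratic Lie algebras without simple ideals by
means of quadratic extensions. Proposition \ref{prop:ideal} and Lemma
\ref{lem:gauge} below are versions of their results. In
\cite[\S5.2]{KO2} they apply the method to Manin pairs, and their
description precedes our Proposition \ref{prop:lag}. They remark there
that little is known about non--reductive Manin triples, and that the
method does not seem adequate to describe them. Indeed a quadratic
extension need have no splitting adapted to both halves of a triple. In
\S\ref{sect:tf} we use one splitting for each half, and read off
transversality from the cochain which compares the two.

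Abelian twists are the classical limit of those of Reshetikhin
\cite{Res}. Twisted factorizations include the abelian extensions studied
by Masuoka \cite{Mas}, and were suggested by the description of
group--theoretical fusion categories and their fibre functors
\cite{Ost}, \cite{ENO}. The persistence argument in \S\ref{sect:oid} uses
the method of Nijenhuis and Richardson \cite{NR}, together with the
string Lie 2--algebra \cite{BC}. Singh \cite{Singh} applies a related
method to the stability of fixed points of Courant algebroids.

We should also say what is not achieved. Our description is relative to
the theory of Lie algebras and their modules. This cannot be avoided,
since every Lie algebra is a Lie bialgebra with zero cobracket. We do not
obtain a product decomposition of Lie bialgebroids, and we do not address
the general integrability problem raised in \cite{Mac}.

\section{QUADRATIC LIE ALGEBRAS AND ABELIAN TWISTS}
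\label{sect:q}

Until \S\ref{sect:app} the ground field $\F$ is any field of
characteristic zero. Lie algebras and modules are finite--dimensional.

A \emph{quadratic Lie algebra} $\f d$ is a Lie algebra with a
nondegenerate invariant symmetric form. Its bracket is determined by the
3--form $\Theta(a,b,c)=\ip{[a,b],c}$. A subspace $U$ is \emph{isotropic},
\emph{coisotropic} or \emph{Lagrangian} according as $U\subseteq U^\perp$,
$U\supseteq U^\perp$ or $U=U^\perp$. A quadratic space is
\emph{hyperbolic} if it has a Lagrangian subspace.

A Lagrangian subspace is a subalgebra if and only if $\Theta$ vanishes on
it. Isotropic ideals are abelian. If $\f c$ is a coisotropic subalgebra,
then $\f c^\perp$ is an ideal of $\f c$ and $\f c/\f c^\perp$ is a
quadratic Lie algebra.

A \emph{Manin triple} $(\f d;\f g,\f h)$ consists of a quadratic Lie
algebra and two complementary Lagrangian subalgebras. It is equivalent to
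a Lie bialgebra structure on $\f g$, with dual $\f h$ and double $\f d$
\cite{Dr}.

Let $\f s$ be the sum of the simple ideals of $\f d$. The ideal
$\f s\cap\f s^\perp$ is abelian, hence zero. So
$\f d=\f s\oplus\f s^\perp$, and $\f s^\perp$ has no simple ideals.

\begin{prop}
\label{prop:ideal}
For a quadratic Lie algebra $\f d$ the following are equivalent:
{\rm(a)} $\f d$ has no simple ideals;
{\rm(b)} $\f d$ has a solvable coisotropic ideal;
{\rm(c)} $\f d$ has an isotropic ideal $\f i$ with $\f i^\perp/\f i$
abelian. When they hold, there is a choice $\f i=\f i(\f d)$ in {\rm(c)}
which is preserved by all isomorphisms of quadratic Lie algebras.
\end{prop}

\pf
If (c) holds then $\f i^\perp$ is as in (b). If $\f r$ is as in (b) and
$\f u$ is a simple ideal, then $[\f u,\f r]=0$. Since $\f u=[\f u,\f u]$,
it follows that $\f u\subseteq\f r^\perp\subseteq\f r$, which is absurd.

Assume (a), and let $\f r=\rad\f d$. The module
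$\f r^\perp\cong(\f d/\f r)^*$ is completely reducible. An invariant
complement to $\f r\cap\f r^\perp$ in it is an ideal which meets $\f r$
trivially. It is therefore semisimple, and so zero. Thus
$\f i_1=\f r^\perp$ is isotropic, and $\f i_1^\perp/\f i_1$ is solvable.

Suppose that $\f i_n$ is an isotropic ideal with
$\f e=\f i_n^\perp/\f i_n$ solvable and not abelian. The centre $\f z$ of
$\f e$ is $[\f e,\f e]^\perp$. If $\f z\cap[\f e,\f e]$ were zero, we would
have $\f e=\f z\oplus[\f e,\f e]$, and $[\f e,\f e]$ would be perfect. So
this intersection is nonzero. It is isotropic and invariant under $\f d$,
so its preimage $\f i_{n+1}$ is a larger isotropic ideal. The process
stops at an ideal $\f i(\f d)$ as in (c), and involves no choices.
\pfend

Now let $(\f d;\f g,\f h)$ be a Manin triple. Let $\f t\subseteq\f h$ be
an abelian subalgebra with $\ip{\f t,[\f g,\f g]}=0$. Take
$r\in\Lambda^2\f t$, regard it as a map $\f g\to\f t$, and put
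$\f g_r=\{x+rx\mid x\in\f g\}$.

\begin{lem}
\label{lem:twist}
{\bf(i)} $(\f d;\f g_r,\f h)$ is a Manin triple, and $\f g$ is obtained
from $\f g_r$ by the same construction, using $\f t$ and $-r$.

{\bf(ii)} If $\Theta$ vanishes on a subspace $\hat{\f g}\supseteq\f g$,
then every Lagrangian subspace of $\f d$ which lies in $\hat{\f g}$ and is
complementary to $\f h$ has the form $\f g_r$.
\end{lem}

\pf
The conditions on $\f t$ imply that $\Theta$ vanishes on $\f g\oplus\f t$.
This space contains the Lagrangian subspace $\f g_r$, and (i) follows.

For (ii), put $\f t=\hat{\f g}\cap\f h$, so that
$\hat{\f g}=\f g\oplus\f t$. We have
$[\hat{\f g},\hat{\f g}]\subseteq\hat{\f g}^\perp\subseteq\f g$. Hence
$[\f t,\f t]\subseteq\f g\cap\f h=0$ and $\ip{\f t,[\f g,\f g]}=0$. The given
Lagrangian subspace is the graph of a skew map $\f g\to\f h=\f g^*$ with
values in $\f t$, that is, of an element of $\Lambda^2\f t$.
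\pfend

Identify $\f g_r$ with $\f g$. The cobracket is then unchanged, and the
bracket becomes
\[
[x,y]_r=[x,y]+\ad^*_{rx}y-\ad^*_{ry}x .
\]
We call this an \emph{abelian twist of the bracket}. Exchanging $\f g$ and
$\f h$ gives an \emph{abelian twist of the cobracket} $\delta$. It adds to
$\delta$ the coboundary of an element of $\Lambda^2\f t$, where
$\f t\subseteq\f g$ is an abelian subalgebra with $\delta(\f t)=0$.

\section{DOUBLES WITHOUT SIMPLE IDEALS}
\label{sect:tf}

We begin with the quadratic extensions of \cite{KO}. Let $\f l$ be a Lie
algebra, and $V$ an $\f l$--module with a nondegenerate invariant
symmetric form. For $V$--valued cochains, $\ip{\alpha\wedge\tau}$ denotes
the wedge product contracted with this form. Give
$\f l\oplus V\oplus\f l^*$ the orthogonal sum of the form on $V$ and the
duality pairing on $\f l\oplus\f l^*$.

Take $\alpha\in C^2(\f l,V)$ and $\gamma\in C^3(\f l)$. For
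$x,y,z\in\f l$, $v,w\in V$ and $\xi\in\f l^*$, put
\begin{equation}
\label{eq:Theta}
\begin{aligned}
\Theta(x,y,\xi)&=\xi([x,y]), & \Theta(x,v,w)&=\ip{xv,w},\\
\Theta(x,y,v)&=\ip{\alpha(x,y),v}, \qquad & \Theta(x,y,z)&=\gamma(x,y,z),
\end{aligned}
\end{equation}
and let the components of all other types be zero. The corresponding
bracket satisfies the Jacobi identity if and only if
\begin{equation}
\label{eq:coc}
d\alpha=0,\qquad d\gamma=\tfrac12\ip{\alpha\wedge\alpha}.
\end{equation}
This is \cite[\S3.2]{KO}; the calculation given there is valid over $\F$.
We denote the resulting quadratic Lie algebra by $\f d_{\alpha,\gamma}$.
It satisfies \ref{prop:ideal}(c) with $\f i=\f l^*$.

Conversely, let $\f i\subseteq\f d$ be as in \ref{prop:ideal}(c). Put
$\f l=\f d/\f i^\perp$ and $V=\f i^\perp/\f i$. An isotropic complement to
$\f i^\perp$ identifies $\f d$ with $\f l\oplus V\oplus\f l^*$. Since
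$\Theta(\f i,\f i^\perp,\f d)=0$ and $\Theta$ vanishes on $\f i^\perp$, it
has the form (\ref{eq:Theta}). So $\f d\cong\f d_{\alpha,\gamma}$ for some
solution of (\ref{eq:coc}).

Let $\mathcal{C}(\f l)$ be the group of pairs
$\chi=(\tau,\sigma)\in C^1(\f l,V)\times C^2(\f l)$, with product
\[
(\tau_1,\sigma_1)(\tau_2,\sigma_2)=
(\tau_1+\tau_2,\ \sigma_1+\sigma_2+\tfrac12\ip{\tau_1\wedge\tau_2}).
\]
Define
\begin{gather*}
\Phi_\chi(x+v+\xi)=x+(v+\tau x)+
\bigl(\xi+\sigma(x,\cdot)-\ip{v+\tfrac12\tau x,\,\tau(\cdot)}\bigr),\\
(\alpha,\gamma)\chi=\bigl(\alpha+d\tau,\
\gamma+d\sigma+\ip{(\alpha+\tfrac12d\tau)\wedge\tau}\bigr).
\end{gather*}

\begin{lem}
\label{lem:gauge}
The map $\chi\mapsto\Phi_\chi$ is an isomorphism from $\mathcal{C}(\f l)$
onto the group of isometries which preserve $\f l^*$ and induce the
identity on $\f l$ and $V$. Each $\Phi_\chi$ is a Lie algebra isomorphism
$\f d_{(\alpha,\gamma)\chi}\to\f d_{\alpha,\gamma}$.
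\end{lem}

\pf
Substitution shows that $\Phi_\chi$ is an isometry and that
$\Phi_{\chi_1}\Phi_{\chi_2}=\Phi_{\chi_1\chi_2}$. Any isometry of the
stated kind agrees modulo $\f l^*$ with some $\Phi_{(\tau,0)}$. An isometry
which is the identity modulo $\f l^*$ is a $\Phi_{(0,\sigma)}$.

The first two components in (\ref{eq:Theta}), and those which vanish, are
unchanged in $\Phi_\chi^*\Theta$. The third becomes
\[
\ip{\alpha(x,y)+x\,\tau y-y\,\tau x-\tau[x,y],\ v}.
\]
The fourth becomes $\gamma(x,y,z)$ plus the cyclic sum of
\[
\sigma(z,[x,y])-\tfrac12\ip{\tau[x,y],\tau z}
+\ip{\alpha(x,y),\tau z}+\ip{x\,\tau y,\tau z}.
\]
These are the two components of $(\alpha,\gamma)\chi$.
\pfend

Let $\f m\subseteq\f l$ be a subspace with annihilator $\f m^\circ$, and
let $W\subseteq V$ be Lagrangian. For $\chi\in\mathcal{C}(\f l)$ put
$L(\f m,W,\chi)=\Phi_\chi(\f m\oplus W\oplus\f m^\circ)$. Explicitly, this
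consists of the elements $x+(w+\tau x)+\xi$ with $x\in\f m$, $w\in W$ and
\begin{equation}
\label{eq:L}
\xi(y)=\sigma(x,y)-\ip{w+\tfrac12\tau x,\tau y}\qquad(y\in\f m).
\end{equation}
It depends only on the restriction of $\chi$ to $\f m$, so we may take
$\chi\in\mathcal{C}(\f m)$.

\begin{prop}
\label{prop:lag}
Every Lagrangian subspace of $\f d_{\alpha,\gamma}$ is an
$L(\f m,W,\chi)$. The spaces $\f m$ and $W$ are unique, and
$\chi\in\mathcal{C}(\f m)$ is unique up to right multiplication by pairs
$(\omega,0)$ with $\omega\colon\f m\to W$.

It is a subalgebra if and only if $\f m$ is a subalgebra, $W$ is
$\f m$--invariant, and on $\f m$
\begin{equation}
\label{eq:sub}
\alpha+d\tau\ \text{has values in}\ W,\qquad
\gamma+d\sigma+\ip{(\alpha+\tfrac12d\tau)\wedge\tau}=0 .
\end{equation}
\end{prop}

\pf
Given $L$, let $\f m$ be its projection to $\f l$, and let $W$ be the image
of $L\cap(V\oplus\f l^*)$ in $V$. Then $L\cap\f l^*=\f m^\circ$. The space
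$W$ is isotropic, and a dimension count shows that it is Lagrangian.

After applying a suitable $\Phi_{(\tau,0)}^{-1}$, we may suppose that the
image of $L$ in $\f l\oplus V$ is $\f m\oplus W$. For $x+w+\xi\in L$, the
restriction $\xi|_{\f m}$ is then a linear function of $(x,w)$. Isotropy
makes it $\sigma(x,\cdot)$ for a skew $\sigma$. This proves existence. By
(\ref{eq:L}), $\Phi_{(\omega,\sigma)}$ preserves
$\f m\oplus W\oplus\f m^\circ$ exactly when $\omega(\f m)\subseteq W$ and
$\sigma|_{\f m}=0$. This proves uniqueness.

By \ref{lem:gauge}, $L$ is a subalgebra if and only if the 3--form of
$\f d_{(\alpha,\gamma)\chi}$ vanishes on $\f m\oplus W\oplus\f m^\circ$.
The four components in (\ref{eq:Theta}) give the four stated conditions.
\pfend

\begin{df}
\label{df:tf}
A \emph{twisted factorization} consists of $\f l$, $V$ and a solution
$(\alpha,\gamma)$ of $(\ref{eq:coc})$, together with subalgebras
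$\f l_\pm\subseteq\f l$, Lagrangian $\f l_\pm$--submodules
$W_\pm\subseteq V$, and elements $\chi_\pm\in\mathcal{C}(\f l_\pm)$, such
that:
\begin{itemize}
\item[{\rm(F1)}] $\f l=\f l_++\f l_-$;
\item[{\rm(F2)}] each $(\f l_\pm,W_\pm,\chi_\pm)$ satisfies
$(\ref{eq:sub})$;
\item[{\rm(F3)}] with $\f k=\f l_+\cap\f l_-$ and
$(\tau,\sigma)=\chi_+^{-1}\chi_-\in\mathcal{C}(\f k)$, the linear system
\[
w+\tau x\in W_+,\qquad
\sigma(x,y)=\ip{w+\tfrac12\tau x,\tau y}\quad\text{for all }y\in\f k
\]
has no nonzero solution $(x,w)\in\f k\times W_-$.
\end{itemize}
It is \emph{reduced} if $\f l^*=\f i(\f d_{\alpha,\gamma})$.
\end{df}

Two twisted factorizations are \emph{equivalent} if, after an isomorphism
of the data $(\f l,V,\f l_\pm,W_\pm)$, they are related by
\begin{equation}
\label{eq:equiv}
(\alpha,\gamma)\mapsto(\alpha,\gamma)\chi,\qquad
\chi_\pm\mapsto\chi^{-1}\chi_\pm\,(\omega_\pm,0),
\end{equation}
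for some $\chi\in\mathcal{C}(\f l)$ and $\omega_\pm\colon\f l_\pm\to W_\pm$.

\begin{thm}
\label{thm:tf}
A twisted factorization defines a Manin triple
$(\f d_{\alpha,\gamma};L_+,L_-)$, where $L_\pm=L(\f l_\pm,W_\pm,\chi_\pm)$,
and its double has no simple ideals. This gives a bijection between
equivalence classes of reduced twisted factorizations and isomorphism
classes of Lie bialgebras whose doubles have no simple ideals.
\end{thm}

\pf
We first show that $L_+\cap L_-=0$ is equivalent to (F1) and (F3). Since
$L_+\cap L_-\cap\f l^*=(\f l_++\f l_-)^\circ$, condition (F1) is necessary.
Assume it. Extend $\chi_+$ to $\f l$ and apply $\Phi_{\chi_+}^{-1}$. This
replaces $L_+$ by $\f l_+\oplus W_+\oplus\f l_+^\circ$, and $\chi_-$ by
$\chi_+^{-1}\chi_-$.

An element $x+(w+\tau x)+\xi$ of $L_-$ now lies in $L_+$ exactly when
$x\in\f k$, $w+\tau x\in W_+$ and $\xi|_{\f l_+}=0$. The restriction of
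$\xi$ to $\f l_-$ is prescribed by (\ref{eq:L}). So such a $\xi$ exists if
and only if the right side of (\ref{eq:L}) vanishes for $y\in\f k$, and it
is then unique by (F1). Thus $L_+\cap L_-$ is isomorphic to the space of
solutions in (F3).

With \ref{prop:lag}, this shows that the Manin triples in
$\f d_{\alpha,\gamma}$ are exactly those defined by twisted factorizations.
By \ref{prop:ideal}, $\f d_{\alpha,\gamma}$ has no simple ideals, and every
double without simple ideals has this form with $\f l^*=\f i(\f d)$.

By \ref{lem:gauge} and \ref{prop:lag}, equivalent data give isomorphic
triples. Conversely, an isomorphism between the triples of two reduced
twisted factorizations respects the ideals $\f l^*$. It therefore induces
an isomorphism of the data $(\f l,V,\f l_\pm,W_\pm)$. When these are
identified, it is a $\Phi_\chi$ by \ref{lem:gauge}. The uniqueness
statement in \ref{prop:lag} then gives (\ref{eq:equiv}).
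\pfend

\begin{ex}\rm
Let $V=0$. Then $\gamma$ is a 3--cocycle, the $-\sigma_\pm$ are primitives
for it on $\f l_\pm$, and (F3) says that the 2--cocycle $\sigma_--\sigma_+$
on $\f k$ is nondegenerate. If $\f k=0$ and all cochains vanish, we recover
the Lie bialgebra of a vacant double Lie algebroid over a point. If
$\f l_+=\f l$ and $\gamma=\sigma_+=0$, we recover the description of
triangular Lie bialgebras by subalgebras with a nondegenerate 2--cocycle.
\end{ex}

\begin{ex}\rm
The module $V$ cannot be dispensed with. Let $V=W_+\oplus W_-$ be
hyperbolic of dimension at least 4, and let $\f l=\f{so}(V)$. Take for
$\f l_+$ the stabilizer of $W_+$, put $\f l_-=\Lambda^2W_-$, and let all
cochains vanish. This is a twisted factorization. A Lagrangian ideal of its
double would lie in the radical $V\oplus\f l^*$, and so would contain
$\f l^*$. It would then give a Lagrangian submodule of the irreducible
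module $V$. So this Lie bialgebra has no presentation with $V=0$.
\end{ex}

\section{THE GENERAL DRINFEL'D DOUBLE}
\label{sect:gen}

In the next two results $\f d=\f d_1\oplus\f d_0$ is an orthogonal sum of
ideals, where $\f d_1$ is reductive and $\f d_0$ has no simple ideals.
Orthogonals of subspaces of $\f d_j$ are taken in $\f d_j$.

\begin{lem}
\label{lem:red}
Let $\f c_j\subseteq\f d_j$ be coisotropic subalgebras. Then
$\f c_1/\f c_1^\perp$ is reductive, and $\f c_0/\f c_0^\perp$ has no simple
ideals.
\end{lem}

\pf
For the first statement we may assume $\F$ algebraically closed. The form
on $\f d_1$ is then a linear combination of trace forms of
representations. Indeed it is a multiple of the Killing form on each simple
ideal, and a sum of squares of characters on the centre, and these summands
are mutually orthogonal.

The ideal $\f n=[\f c_1,\rad\f c_1]$ acts as zero on every irreducible
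$\f c_1$--module \cite[\S5.3]{Bou}. So $\f n$ is orthogonal to $\f c_1$ for
every trace form, and therefore $\f n\subseteq\f c_1^\perp$. The radical of
$\f c_1/\f c_1^\perp$ is thus central, as required.

For the second statement, let $\f r$ be a solvable coisotropic ideal of
$\f d_0$. The image of $\f r\cap\f c_0$ in $\f c_0/\f c_0^\perp$ is a
solvable ideal. Its orthogonal is the image of $\f r^\perp\cap\f c_0$, so it
is coisotropic. Now apply \ref{prop:ideal}.
\pfend

\begin{thm}
\label{thm:lag}
The Lagrangian subalgebras of $\f d_1\oplus\f d_0$ correspond bijectively to
the triples $(\f c_1,\f c_0,\theta)$, where $\f c_j\subseteq\f d_j$ is a
coisotropic subspace on which $\Theta$ vanishes, and
$\theta\colon\f c_1/\f c_1^\perp\to\f c_0/\f c_0^\perp$ is a linear
isomorphism which reverses the sign of the form. The subalgebra is the
preimage in $\f c_1\oplus\f c_0$ of the graph of $\theta$.
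\end{thm}

\pf
Let $\f g$ be a Lagrangian subalgebra, and let $\f c_j$ be its projection to
$\f d_j$. Since $\f g=\f g^\perp$, we have $\f c_j^\perp=\f g\cap\f d_j$. So
$\f c_j$ is a coisotropic subalgebra, and the projections induce Lie algebra
isomorphisms
\[
\f c_1/\f c_1^\perp\ \cong\ \f g/(\f c_1^\perp\oplus\f c_0^\perp)
\ \cong\ \f c_0/\f c_0^\perp .
\]
The composite $\theta$ reverses the form because $\f g$ is isotropic.

By \ref{lem:red} this Lie algebra is reductive and has no simple ideals. It
is therefore abelian. Thus $[\f c_j,\f c_j]\subseteq\f c_j^\perp$, which says
that $\Theta$ vanishes on $\f c_j$.

Conversely, any such triple defines a Lagrangian subspace on which $\Theta$
vanishes, and its projections are $\f c_1$ and $\f c_0$.
\pfend

We denote by $\F^m$ the Lie bialgebra of dimension $m$ whose bracket and
cobracket are both zero.

\begin{thm}
\label{thm:main}
Let $\f g$ be a Lie bialgebra, let $\f s$ be the sum of the simple ideals of
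its double, and let $m$ be the dimension of the anisotropic part of the form
on $\f s$. Then there are
\begin{itemize}
\item a Lie bialgebra $\f g_1$ whose double is reductive, with derived
algebra $\f s$, and
\item a Lie bialgebra $\f g_0$ defined by a reduced twisted factorization,
\end{itemize}
such that $\f g\times\F^m$ is obtained from $\f g_1\times\f g_0$ by an
abelian twist of the cobracket followed by an abelian twist of the bracket.
\end{thm}

Over $\C$ we have $m=0$ or $1$, according to the parity of $\dim\f s$. Over
$\R$, $m$ is the absolute value of the signature of $\f s$.

\medskip
\pf
Let $\f a$ be the anisotropic part of the quadratic space $\f s$, regarded as
an abelian Lie algebra, and let $\bar{\f a}$ be $\f a$ with the opposite form.
The diagonal and the antidiagonal make $\bar{\f a}\oplus\f a$ the double of
$\F^m$. So the double of $\f g\times\F^m$ is $\f d_1\oplus\f d_0$, where
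\[
\f d_1=\f s\oplus\bar{\f a},\qquad \f d_0=\f s^\perp\oplus\f a .
\]
Here $\f d_1$ is reductive and $\f d_0$ has no simple ideals. Further,
$\f d_1$ is hyperbolic, and hence so is $\f d_0$, by Witt cancellation. From
now on $(\f d_1\oplus\f d_0;\f g,\f h)$ denotes this enlarged Manin triple.

We need the following lemma.

\begin{lem}
\label{lem:lin}
Let $X_1$ and $X_0$ be hyperbolic spaces, and let
$T\subseteq X_1\oplus X_0$ be isotropic. Then there are Lagrangian subspaces
$U_j\subseteq X_j$ with $(U_1\oplus U_0)\cap T=0$.
\end{lem}

\pf
In a hyperbolic space an isotropic subspace lies in a Lagrangian subspace,
and the latter has a Lagrangian complement. So we can choose $U_1$ meeting
$T\cap X_1$ trivially. The subspace
\[
I=\{b\in X_0\mid a+b\in T\text{ for some }a\in U_1\}
\]
is isotropic, and we choose $U_0$ meeting it trivially. If $a+b\in T$ with
$a\in U_1$ and $b\in U_0$, then $b=0$, and hence $a=0$.
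\pfend

Let $(\f c_1,\f c_0,\theta)$ correspond to $\f g$ under \ref{thm:lag}. Put
$\hat{\f g}=\f c_1\oplus\f c_0$ and $X_j=\f c_j/\f c_j^\perp$. Each $X_j$ is
hyperbolic, since $\f d_j$ is. As $\hat{\f g}^\perp\subseteq\f g$, the space
$\f h\cap\hat{\f g}$ injects into
$\hat{\f g}/\hat{\f g}^\perp=X_1\oplus X_0$. Its image $T$ is isotropic.

Choose $U_j$ as in \ref{lem:lin}, and let $\f g_j\subseteq\f c_j$ be the
preimage of $U_j$. Then $\f g'=\f g_1\oplus\f g_0$ is Lagrangian, lies in
$\hat{\f g}$, and meets $\f h$ trivially. Since $\Theta$ vanishes on
$\hat{\f g}$, Lemma \ref{lem:twist} shows that
$(\f d_1\oplus\f d_0;\f g',\f h)$ is a Manin triple which differs from the
given one by an abelian twist of the bracket.

Now apply the same argument to $\f h$, with $\f g'$ as the fixed complement.
An abelian twist of the cobracket replaces $\f h$ by a Lagrangian subalgebra
$\f h_1\oplus\f h_0$, with $\f h_j\subseteq\f d_j$, which is complementary to
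$\f g'$. Each $(\f d_j;\f g_j,\f h_j)$ is then a Manin triple. By
\ref{thm:tf}, the one with $j=0$ comes from a reduced twisted factorization.
Reversing the two twists completes the proof of Theorem \ref{thm:main}.
\pfend

The doubles of $\f g_1$ and $\f g_0$ are determined by that of $\f g$. The
factors themselves depend on the Lagrangian subspaces chosen in
\ref{lem:lin}.

Over $\C$, the Manin triple of $\f g_1$ is conjugate to one given by
generalized Belavin--Drinfel'd data \cite[Th\'eor\`eme 5]{Del}. Theorems
\ref{thm:tf} and \ref{thm:main} therefore give a construction of every complex
Lie bialgebra from such data, a twisted factorization, and two bivectors on
abelian subalgebras.

\begin{ex}\rm
Let $\f g$ have basis $h_1,e_1,h_2,e_2$, the nonzero brackets being
$[h_i,e_i]=e_i$. Put $\delta h_i=0$ and
\[
\delta e_1=(h_1+\lambda h_2)\wedge e_1,\qquad
\delta e_2=-\lambda h_1\wedge e_2 .
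\]
For $\lambda=0$ this is the product of a Lie bialgebra with double
$\f{gl}_2$ and one with zero cobracket. The general member is its twist by
$\lambda h_1\wedge h_2$. For $\lambda\neq0$ it is not a product, since the Lie
algebra has only one decomposition into two nonzero ideals, and $\delta$ does
not respect it.
\end{ex}

\section{PERFECT LIE ALGEBRAS AND MATCHED PAIRS OF GROUPS}
\label{sect:app}

In this section $\F$ is $\R$ or $\C$. We apply \ref{thm:lag} with
$\f d_1=\f s$, the sum of the simple ideals of the double.

\begin{thm}
Let $\f g$ be a perfect Lie algebra without simple ideals. Then every Lie
bialgebra structure on $\f g$ is defined by a twisted factorization.
\end{thm}

\pf
Since $\Theta$ vanishes on $\f c_1\oplus\f c_0$, this space is orthogonal to
$[\f g,\f g]=\f g$. So $\f g=\f c_1\oplus\f c_0$, and $\f c_1$ is a perfect
Lagrangian subalgebra of $\f s$.

Complexify if necessary. By \cite[Th\'eor\`eme 1]{Del} there is a parabolic
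subalgebra $\f m\oplus\f z\oplus\f n$ of $\f s$, with Levi factor
$\f m\oplus\f z$ of centre $\f z$ and with nilradical $\f n$, such that
$\f c_1=\f m'\oplus\f z'\oplus\f n$. Here $\f m'$ is a semisimple subalgebra
of $\f m$ and $\f z'$ is Lagrangian in $\f z$. As $\f c_1$ is perfect,
$\f z'=0$. Hence $\f z=0$, the parabolic is $\f s$, and $\f c_1$ is
semisimple. Since $\f c_1$ is an ideal of $\f g$, it is zero. Thus $\f s=0$
and \ref{thm:tf} applies.
\pfend

This covers, for example, the Poincar\'e algebras in dimension at least 3,
and $\f{sl}_n\ltimes\F^n$ for $n\geq2$.

A Manin triple \emph{integrates to a matched pair of Lie groups} if there is
a Lie group $D$ with Lie algebra $\f d$, having subgroups $G$ and $H$ with Lie
algebras $\f g$ and $\f h$, such that the multiplication
$\mu\colon G\times H\to D$ is a diffeomorphism. The basic example is the
Iwasawa decomposition of a complex simple group, with the imaginary part of
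the Killing form \cite{LuW}.

\begin{thm}
Suppose that a Manin triple integrates to a matched pair of Lie groups.

{\bf(i)} If $\F=\C$, it is defined by a twisted factorization.

{\bf(ii)} If $\F=\R$, each simple ideal of $\f d$ is either
$\f{sl}_2(\R)$, or a complex simple Lie algebra on which the form is a real
multiple of the imaginary part of the Killing form.
\end{thm}

\pf
Let $\eta$ be the bi--invariant 3--form on $D$ defined by the component of
$\Theta$ in $\f s$. By \ref{thm:lag} it vanishes on $G$ and on $H$. The form
$\mu^*\eta$ differs from $\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ by an exact
form, as for any Cartan 3--form. So $\eta$ is exact.

Let $\f u$ be a compact semisimple real subalgebra of $\f s$, and $U$ the
corresponding simply connected group. The pullback of $\eta$ under $U\to D$ is
exact and bi--invariant. As $U$ is compact, it is zero. Since
$\f u=[\f u,\f u]$, it follows that $\f u$ is isotropic.

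If $\F=\C$, a compact real form of $\f s$ is isotropic only when $\f s=0$.
This proves (i).

Let $\F=\R$. On an absolutely simple ideal the form is a nonzero multiple of
the Killing form, which is definite on $\f u$. So the maximal compact
subalgebra of such an ideal is abelian, and the ideal is $\f{sl}_2(\R)$. On a
complex simple ideal the form is $\operatorname{Re}(\lambda K)$, where $K$ is
the complex Killing form. Restricting to a compact real form gives
$\operatorname{Re}\lambda=0$.
\pfend

We do not claim that $\f{sl}_2(\R)$ actually occurs in (ii).

\section{THE DOUBLE OF A LIE BIALGEBROID}
\label{sect:oid}

Let $(A,A^*)$ be a smooth Lie bialgebroid on $M$. We use its double in the
form of the Courant algebroid $E=A\oplus A^*$ of \cite{LWX}, with anchor
$\rho$. At each $x\in M$ there is the \emph{isotropy algebra}
\[
\f d_x=\ker\rho_x/(\ker\rho_x)^\perp .
\]
This is a quadratic Lie algebra, and it acts on the normal space
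$N_x=T_xM/\rho(E_x)$ by linearization of the anchor. When $M$ is a point it
is the Drinfel'd double.

The isotropy algebras of $A$ and $A^*$ map onto Lagrangian subalgebras of
$\f d_x$. These need not be complementary, but \ref{thm:lag} applies to each.
Our last result concerns the dependence of the semisimple summand of $\f d_x$
on $x$.

\begin{thm}
\label{thm:oid}
Let $E$ be a Courant algebroid on $M$, for instance the double of a Lie
bialgebroid, and let $\f s$ be a simple ideal of $\f d_x$.

{\bf(i)} Under a simple ideal of $\f s\otimes\C$, each nontrivial irreducible
constituent of $N_x\otimes\C$ is the standard representation of $\f{sl}_n$,
its dual, or the standard representation of $\f{sp}_{2n}$.

{\bf(ii)} If $\f s$ acts trivially on $N_x$, then $\f d_y$ has an ideal
isomorphic to $\f s$ for all $y$ near $x$.

In particular the conclusion of {\rm(ii)} always holds when $\f s$ is of type
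$B_n$ $(n\geq3)$, of type $D_n$ $(n\geq4)$, or of exceptional type.
\end{thm}

\pf
Let $S$ be a small submanifold through $x$ with $T_xS$ complementary to
$\rho(E_x)$. Then $\rho^{-1}(TS)/\rho^*(TS^\circ)$ is a Courant algebroid on
$S$ \cite{LBM}, with the same isotropy algebras as $E$. Sections of $E$
generate local automorphisms, and these carry every point near $x$ to a point
of $S$ near $x$. So we may replace $M$ by $S$, and assume that $\rho_x=0$.

Take $M$ to be open in the vector space $N=N_x$. Trivialize $E$, with fibre
$\f d=\f d_x$, so that its form is constant. The bracket of constant sections,
evaluated at $y$, is a skew bracket $[\ ,\ ]_y$ on $\f d$ which leaves the form
invariant. It induces the bracket of $\f d_y$.

\smallskip
{\bf(i)} Let $\Omega=\sum e_i\otimes e^i$, for dual bases of $\f d$. The
quadratic term at $x$ of the identity $\rho\rho^*=0$ is
\begin{equation}
\label{eq:cas}
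\Omega(v\otimes v)=0\qquad(v\in N).
\end{equation}
This property passes to the complexification and to subquotients.

Write $\f d\otimes\C=\f s_1\oplus\f d'$, with $\f s_1$ the given simple ideal,
and write $\Omega=\Omega_1+\Omega'$ accordingly. A composition factor of
$N\otimes\C$ has the form $U_1\otimes U'$, with $U_1$ and $U'$ irreducible. The
radical of $\f d'$ acts on $U'$ by scalars, so $U'$ is irreducible under a Levi
subalgebra. Let $u'$ be a highest weight vector. The weight of $u'\otimes u'$
has multiplicity one in $U'\otimes U'$, so $u'\otimes u'$ is an eigenvector of
$\Omega'$.

Apply (\ref{eq:cas}) to $u\otimes u'$. We find that $\Omega_1$ acts on
$u\otimes u$ by the same scalar for every $u\in U_1$, and in particular by the
scalar which it has for a highest weight vector. By the theorem of Kostant and
Lichtenstein \cite{Lich}, the nonzero $u$ with this property form the orbit of
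highest weight vectors. So the simply connected group of $\f s_1$ is
transitive on the projective space of $U_1$. The only nontrivial
representations of complex simple groups with this property are those listed
\cite{On}.

\smallskip
{\bf(ii)} We shall deform the inclusion $\f s\to E_x$. The obvious
deformation problem has an obstruction space involving $H^3(\f s)$, so we
first remove this cohomology. Let $\phi_1,\dots,\phi_r$ be a basis of the
invariant 3--forms on $\f s$. Adjoin to the Chevalley--Eilenberg algebra
generators $b_i$ of degree 2, and put
\[
\A=\Lambda\f s^*\otimes\R[b_1,\dots,b_r],\qquad db_i=\phi_i .
\]
For any $\f s$--module $U$ there is a complex $\A\otimes U$, extending the
Chevalley--Eilenberg complex of $U$.

\begin{lem}
\label{lem:van}
$H^j(\A\otimes U)=0$ for $j=1,2,3$.
\end{lem}

\pf
Recall that $H^1(\f s,U)=H^2(\f s,U)=0$, and that $H^3(\f s,U)$ is the direct
sum of the spaces $\phi_i\otimes U^{\f s}$. The case $j=1$ is immediate.

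If $\beta+\sum b_iu_i$ is a 2--cocycle, then the $u_i$ are invariant and
$\sum\phi_iu_i$ is exact in $\Lambda\f s^*\otimes U$. So the $u_i$ vanish, and
$\beta$ is exact.

If $\gamma+\sum b_i\lambda_i$ is a 3--cocycle, then $\lambda_i=du_i$ for some
$u_i$. Subtracting $d(\sum b_iu_i)$, we may assume that the $\lambda_i$ vanish.
Then $\gamma=d\beta+\sum\phi_iu_i'$ with the $u_i'$ invariant, and this is
$d(\beta+\sum b_iu_i')$.
\pfend

By Roytenberg's theorem \cite{Roy}, $E$ is encoded by a graded algebra of
functions $\mathcal{O}$, with a derivation $Q$ of degree 1 satisfying $Q^2=0$.
There are coordinates $q\in N$, $\theta\in\f d$ and $p\in N^*$, of degrees
$0,1,2$, in which
\[
Qq=\rho_q(\theta),\qquad
Q\theta=-\tfrac12[\theta,\theta]_q+\rho_q^*p,\qquad
Qp=B_q(\theta,p)+C_q(\theta,\theta,\theta),
\]
with $B_q$ bilinear and $C_q$ trilinear. Since $\rho_x=0$, the identity $Q^2=0$
at $x$ shows that $B_x$ defines a representation of $\f d$ on $N^*$, and that
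$C_x$ is a 3--cocycle for it.

A homomorphism of graded algebras $u\colon\mathcal{O}\to\A$ is a triple
$(y,f,\pi)$, where $y\in M$, $f\in\operatorname{Hom}(\f s,\f d)$ and
$\pi\in\A^2\otimes N^*$. These triples form a finite--dimensional manifold
$\mathcal{U}$. By evaluation on the coordinates, we identify the derivations
of degree $k$ along $u$ with the elements of
\[
K^k=(\A^k\otimes N)\oplus(\A^{k+1}\otimes\f d)\oplus(\A^{k+2}\otimes N^*).
\]
In particular $K^0=T_u\mathcal{U}$. Put $F(u)=du-uQ\in K^1$. For $X\in K^k$, let
$D_uX\in K^{k+1}$ be the value of $dX-(-1)^kXQ$ on the coordinates. Then
\begin{equation}
\label{eq:bianchi}
D_uF(u)=0\qquad\text{for all }u\in\mathcal{U}.
\end{equation}
Also $D_u\colon K^0\to K^1$ is the derivative of $F$ at $u$, and $(K,D_u)$ is a
complex when $F(u)=0$.

Take $y=x$, and take for $f$ the inclusion. The first two components of $F$
then vanish for every $\pi$. The third vanishes when $\pi$ is a primitive, in
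$\A\otimes N^*$, of the cocycle defined by $C_x$. Such a primitive exists by
\ref{lem:van}. So we have a zero $u_0$ of $F$.

Since $\rho_x=0$, the conditions $X(q)=0$ and $X(q)=X(\theta)=0$ define
subcomplexes of $(K,D_{u_0})$. The three successive quotients are the complexes
$\A\otimes N$, $\A\otimes\f d$ and $\A\otimes N^*$ of $\f s$--modules, shifted by
$0$, $1$ and $2$. By \ref{lem:van}, none has cohomology in degree 1. Hence
$H^1(K)=0$. Further, the cocycles in $K^0$ map onto
$H^0(\A\otimes N)=N^{\f s}$, which is $N$ by hypothesis.

Write $K^1=Z\oplus Z'$, where $Z$ is the space of cocycles. As $H^1(K)=0$, the
$Z$--component of $F$ is a submersion at $u_0$. Near $u_0$ its zero set is
therefore a submanifold $\mathcal{Z}$, whose tangent space at $u_0$ is the space
of cocycles in $K^0$. On $\mathcal{Z}$ we have $F(u)\in Z'$, and $D_u$ is
injective on $Z'$ for $u$ near $u_0$. So $F=0$ on $\mathcal{Z}$, by
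(\ref{eq:bianchi}). The projection $\mathcal{Z}\to M$ is a submersion at $u_0$.

Thus for every $y$ near $x$ there is a zero $(y,f,\pi)$ of $F$ near $u_0$. The
first two components of this equation give
\[
\rho_y\circ f=0,\qquad
f[a,b]-[fa,fb]_y\in\operatorname{im}\rho_y^*=(\ker\rho_y)^\perp
\qquad(a,b\in\f s).
\]
So $f$ induces a homomorphism $\bar f\colon\f s\to\f d_y$. It is injective,
because the pullback of the form by $f$ is nondegenerate near $u_0$.

It remains to see that the image is an ideal. For $e\in\ker\rho_y$, the skew
operator $\ad_ye=[e,\cdot\,]_y$ preserves $\ker\rho_y$, since the anchor
preserves brackets. It therefore also preserves $(\ker\rho_y)^\perp$. Let $a_i$
and $a^i$ be bases of $\f s$ dual for the Killing form. The operator
\[
P=\sum\ad_y(fa_i)\,\ad_y(fa^i)
\]
on $\f d$ induces the Casimir operator of $\f s$ on the subquotient $\f d_y$. At
$u_0$, $P$ is the projection onto $\f s$, because $\f s$ is an ideal of $\f d$.
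So near $u_0$ all but $\dim\f s$ of its eigenvalues are close to zero.

The Casimir eigenvalues of nontrivial irreducible representations are bounded
below by a positive constant. The nontrivial constituents of the
$\f s$--module $\f d_y$ therefore have total dimension at most $\dim\f s$. Hence
$\f d_y=\bar f(\f s)\oplus\f d_y^{\f s}$, and $\bar f(\f s)$ is an ideal. This
completes the proof of Theorem \ref{thm:oid}.
\pfend

We finish by showing that both exceptions occur for Lie bialgebroids. If a
quadratic Lie algebra $\f d$ acts linearly on $N$ and (\ref{eq:cas}) holds, then
the stabilizers are coisotropic, and $N\times\f d$ is a Courant algebroid
\cite{LBM}. A Manin triple in $\f d$ makes it the double of a Lie bialgebroid.

\begin{ex}\rm
Let $\f d=\f{gl}_n\oplus\f{gl}_n$, with the trace form on the first summand and
its negative on the second. Let it act on the $n\times n$ matrices by
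$(a,b)v=av-vb$. For the elementary matrices $E_{ij}$ we have
\[
\sum E_{ij}v\otimes E_{ji}v=\sum vE_{ij}\otimes vE_{ji},
\]
which is (\ref{eq:cas}). Take the standard Manin triple, in which $\f g$ is the
diagonal. The isotropy algebra at $v=0$ has two ideals $\f{sl}_n$. At an
invertible $v$ the stabilizer is Lagrangian, and the isotropy algebra is zero.
\end{ex}

\begin{ex}\rm
Let $\f{sp}_{2n}(\R)\oplus\R$ act on $N=\R^{2n}$, the second summand acting by
scalars. Since $S^2N$ is irreducible, the form on $\R$ can be chosen so that
(\ref{eq:cas}) holds. Add an abelian summand, acting trivially, so that a split
Cartan subalgebra becomes hyperbolic. Complementary Lagrangian subspaces of
it, together with the positive and negative root spaces, give a Manin triple.
The ideal $\f{sp}_{2n}$ is present at $v=0$. It is absent at every other point,
since there the stabilizer has Levi factor $\f{sp}_{2n-2}$.
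\end{ex}

\end{document}
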